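\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Grow}{Grow}

\title{Optimal Exponents for Cogirth,\\ and Deterministic Girth of Perturbed Graphic Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(M\) be a weighted matroid on \(n\) elements whose contraction minors of rank at least \(r_0\) have cogirth-density ratio at most \(c\), and whose contraction minors of bounded rank have at most \(m\) parallel classes. Cong, Xu, and Zhao find a minimum-weight cocircuit of \(M\) deterministically in \(m^{r_0+c}\,n^{c+O(1)}\) time. For fixed \(r_0\) and \(c\), we improve the bound to \((m^{r_0}+n^c)\,n^{O(1)}\). The worst-case exponent falls from \(r_0+2c\) to \(\max\{r_0,c\}\). Up to an absolute additive constant, this is optimal in the oracle model, even for randomized algorithms.

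We also compute both the cogirth and the girth of a weighted rank-\(p\) perturbed graphic matroid deterministically in \(2^{O(p)}\,n^{O(1)}\) time. For the cogirth, the previous parameter factor was \(2^{O(p^2)}\), and SETH excludes \(2^{o(p)}\). For the girth, the result answers the remaining half of a question of Geelen and Kapadia.
\end{abstract}

\section{Introduction}

Random contraction finds a minimum cut of a graph because the cut carries only a small share of the total weight \cite{K93}. Tree packing uses the same fact without randomness: some packed tree has few edges in the cut, and those edges can be guessed \cite{K00,Thorup,CQX}. In a matroid, cuts become cocircuits and trees become bases, and Karger's analysis extends to this setting \cite{K98}.

Cong, Xu, and Zhao give the deterministic matroid version \cite{CXZ}. They call a matroid \((r_0,c)\)-dense if every contraction minor \(N\) of rank at least \(r_0\) has a cocircuit of weight at most \(c\,w(E(N))/r(N)\). Their main theorem computes the cogirth of such a matroid in \(m^{O(r_0)}n^{O(c)}\) time, and the explicit bound is \(m^{r_0+c}n^{c+O(1)}\) \cite[Theorem 2, Corollary 3, Proposition 5]{CXZ}. In later work they obtain \(n^{2d+O(1)}\) time when the cogirth is at most \(d\) times the strength. More generally, they find a minimum-weight \(k\)-cocycle in \(n^{(2\rho-1)k+O(1)}\) time, where \(\rho\) is the gap of the natural linear relaxation \cite[Theorem 2]{CXZ2}. Both algorithms pay for the ratio twice. They first guess where the optimum meets a base, and then they search the remaining minor exhaustively.

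The principal application is to \emph{perturbed graphic matroids}. A rank-\(p\) perturbed graphic matroid (PGM) is the binary matroid of \(A(G)+P\), where \(A(G)\) is the incidence matrix of a graph and \(\operatorname{rank}P\le p\). Geelen and Kapadia give randomized algorithms for its cogirth and girth, polynomial for fixed \(p\), and ask for deterministic ones \cite{GK}. The cogirth is derandomized in \(2^{O(p^2)}n^{O(1)}\) time in \cite[Theorem 9]{CXZ}. The girth algorithm relies on parity-constrained matching, and to our knowledge no deterministic replacement was known. Chandrasekaran, Chekuri, and Zhu recently remarked that random deletion handles both problems, again with randomness \cite{CCZ}.

\textbf{Our results.} All algorithms below are deterministic, and every \(O(\cdot)\) hides an absolute constant. Put \(d:=\max\{r_0-1,c\}\).
\begin{itemize}
\item A minimum-weight cocircuit of an \((r_0,c)\)-dense matroid is computable from an independence oracle in \((2d)^{O(d)}(m^{r_0}+n^c)\,n^{O(1)}\) time, without knowledge of \(r_0\) or \(c\) (Theorem~\ref{thm:main}). A weaker hypothesis suffices, which also covers bounded cogirth-strength ratio.
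\item The cogirth of a weighted rank-\(p\) PGM is computable in \(2^{O(p)}n^{O(1)}\) time. The result extends to perturbations of any dense matroid represented over a finite field (Theorem~\ref{thm:cogirth}).
\item The girth of a weighted rank-\(p\) PGM is computable in \(2^{O(p)}n^{O(1)}\) time (Theorem~\ref{thm:girth}).
\item For fixed \(\rho\) and \(k\), a minimum-weight \(k\)-cocycle is computable in \(n^{\rho k+O(1)}\) time (Corollary~\ref{cor:k}).
\end{itemize}

\begin{table}[htbp]
\centering\small
\caption{Deterministic running times. The first three rows omit factors that depend only on the parameters.}
\begin{tabular}{@{}lll@{}}
\toprule
Problem & Previous & This paper\\
\midrule
cogirth, \((r_0,c)\)-dense & \(m^{r_0+c}n^{c+O(1)}\) \cite{CXZ} & \((m^{r_0}+n^c)\,n^{O(1)}\)\\
cogirth, cogirth-strength ratio \(d\) & \(n^{2d+O(1)}\) \cite{CXZ2} & \(n^{d+O(1)}\)\\
\(k\)-cocycle, gap \(\rho\) & \(n^{(2\rho-1)k+O(1)}\) \cite{CXZ2} & \(n^{\rho k+O(1)}\)\\
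cogirth, PGM & \(2^{O(p^2)}n^{O(1)}\) \cite{CXZ} & \(2^{O(p)}n^{O(1)}\)\\
girth, PGM & open \cite{GK} & \(2^{O(p)}n^{O(1)}\)\\
\bottomrule
\end{tabular}
\end{table}

Our cogirth algorithms start from the matroid form of Thorup's ideal tree packing \cite{Thorup,CQX}, which gives each position of a base its own price. The new step in the main theorem makes the guess and the exhaustive search share one budget. If the search has to take place in rank \(k\), then \(k-1\) of the guessed elements can be omitted. The shorter guess locates a cocircuit close to the optimum, and a second use of the packing corrects the error. For graph \(k\)-cuts, Gupta, Lee, and Li lowered the exponent of tree packing by a different, extremal argument \cite{GLL}. For perturbations, a sphere-packing bound limits the number of vectors lighter than half the optimum, and we describe each candidate by a constant number of such vectors. This avoids parity-constrained matching altogether.

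Both cogirth bounds have matching lower bounds. Any oracle algorithm needs \(\Omega\bigl(\binom n{\lfloor d\rfloor}\bigr)\) queries (Proposition~\ref{prop:lower}). Every binary matroid of rank \(p-1\) is a rank-\(p\) PGM, so the lower bound of Stephens-Davidowitz and Vaikuntanathan for minimum distance \cite{SV} excludes \(2^{(1-\epsilon)p}n^{O(1)}\) time under the randomized strong exponential-time hypothesis (SETH). We do not optimize absolute constants, so the savings in the exponent of \(n\) take effect only once the parameters exceed a constant.

\section{Preliminaries}\label{sec:prelim}

We follow Oxley \cite{Oxley}. Throughout, \(M\) has ground set \(E\), size \(n\), rank \(r\ge1\), and weights \(w:E\to\mathbb R_{\ge0}\). Time counts oracle calls and arithmetic operations. Loops do not affect cocircuits, and we delete them when studying the cogirth.

The \textbf{corank} of a flat \(F\) is \(r-r(F)\). A \textbf{\(k\)-cocycle} is the complement of a flat of corank at least \(k\), and \(\lambda_k\) is the least weight of one. The \textbf{cocircuits} are the complements of the hyperplanes, and the \textbf{cogirth} is \(\lambda:=\lambda_1\). A cocircuit of \(M/F\) is the same as a cocircuit of \(M\) avoiding \(F\). We have \(\lambda=0\) exactly when the elements of positive weight fail to span, and then any hyperplane containing them gives an optimum. We therefore assume \(\lambda>0\). The \textbf{strength} is
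\[
\sigma:=\min_{F\ne E\text{ a flat}}\frac{w(E\setminus F)}{r-r(F)}=\min_{1\le k\le r}\frac{\lambda_k}{k}.
\]

Let \(r_0\ge1\) be an integer and let \(c\ge1\). The matroid is \textbf{\((r_0,c)\)-dense} if \(\lambda(M/F)\le c\,w(E\setminus F)/k\) for every flat \(F\) of corank \(k\ge r_0\). We call it \textbf{weakly \((r_0,c)\)-dense} if \(\lambda\le c\,\lambda_k/k\) for \(r_0\le k\le r\). Density implies weak density because \(\lambda\le\lambda(M/F)\). Weak \((1,c)\)-density says precisely that \(\lambda\le c\sigma\).

We use two known algorithms.

\begin{proposition}[\cite{Cun84,Cun85}]\label{prop:pack}
The strength of a matroid and a flat attaining it are computable in polynomial time. If \(\sigma>0\), so is a probability distribution on at most \(n\) bases under which each element \(e\) appears with probability at most \(w_e/\sigma\).
\end{proposition}

The distribution is a basic optimal fractional base packing divided by its value.

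\begin{proposition}[\cite{CM,BCM}]\label{prop:net}
Let \((X,\mathcal R)\) be a set system of VC-dimension at most \(v\). Suppose that for each \(Y\subseteq X\) the sets \(R\cap Y\), \(R\in\mathcal R\), can be listed in \(O(|Y|^{v+1})\) time. For \(0<\epsilon\le1/2\), one can compute deterministically, in \((v/\epsilon)^{O(v)}|X|\) time, a set of \((v/\epsilon)^{O(1)}\) points meeting every \(R\in\mathcal R\) with \(|R|>\epsilon|X|\).
\end{proposition}

Such a set is an \textbf{\(\epsilon\)-net}.

\section{Packing twice}

\subsection{Ideal packings and nets}

The \textbf{trace} of \(S\subseteq E\) on an ordered base \(B=(b_1,\dots,b_r)\) is \(\tr_B(S):=\{j:b_j\in S\}\). For numbers \(\kappa_1,\dots,\kappa_r\) and \(Z\subseteq[r]\), write \(\kappa(Z):=\sum_{j\in Z}\kappa_j\). The next lemma is Thorup's construction \cite{Thorup}, with a proof for matroids.

\begin{lemma}\label{lem:ideal}
In polynomial time one can compute numbers \(\sigma=\kappa_1\le\dots\le\kappa_r\) and a distribution on a set \(\mathcal B\) of at most \(n\) ordered bases such that
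\begin{enumerate}
\item \(\mathbb E\,\kappa(\tr_B(S))\le w(S)\) for every \(S\subseteq E\), and
\item for every \(j\) there is \(k\ge j\) with \(\lambda_k\le k\kappa_j\).
\end{enumerate}
\end{lemma}

\begin{proof}
Set \(F_0:=E\). While \(F_{i-1}\ne\varnothing\), let \(\sigma_i\) be the strength of \(M|F_{i-1}\) and let \(F_i\) attain it. Each \(F_i\) is a flat of \(M\), say of corank \(k_i\). For a flat \(F\subsetneq F_i\), subtracting \(w(F_{i-1}\setminus F_i)=\sigma_i(k_i-k_{i-1})\) from \(w(F_{i-1}\setminus F)\ge\sigma_i(r(F_{i-1})-r(F))\) gives \(w(F_i\setminus F)\ge\sigma_i(r(F_i)-r(F))\). Thus \(\sigma_{i+1}\ge\sigma_i\). Put \(\kappa_j:=\sigma_i\) for \(k_{i-1}<j\le k_i\).

The minor \(N_i:=(M|F_{i-1})/F_i\) has strength \(\sigma_i\). Draw a base of \(N_i\) by Proposition~\ref{prop:pack} and place it in positions \(k_{i-1}+1,\dots,k_i\). Together these form a base of \(M\). Represent each distribution by a partition of \([0,1)\) into intervals, and use one uniform point for all draws. There are then at most \(\sum_i|E(N_i)|=n\) outcomes.

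An element \(e\in S\cap E(N_i)\) contributes \(\sigma_i\) with probability at most \(w_e/\sigma_i\), which proves part 1. For part 2, if \(k_{i-1}<j\le k_i\), then \(\lambda_{k_i}\le w(E\setminus F_i)=\kappa_1+\dots+\kappa_{k_i}\le k_i\kappa_j\).
\end{proof}

We call \((\kappa,\mathcal B)\) an \textbf{ideal packing}. A minor of rank \(k\) can have about \(n^{k-1}\) hyperplanes. If we only need to approximate the flats with light complements, a number independent of \(n\) is enough.

\begin{lemma}\label{lem:grow}
Let \(D\ge2\) be an integer and put \(\delta:=1/(8D)\). Given a flat \(F_0\) of corank at most \(2D\), one can compute in \(D^{O(D)}n^{O(1)}\) time a family \(\Grow_D(F_0)\) of \(D^{O(D)}\) flats with the following property. Every flat \(F\supseteq F_0\) with \(w(E\setminus F)\le D\) contains a member \(F'\) of the family with \(w(F\setminus F')<\delta\).
\end{lemma}

\begin{proof}
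We build a tree of flats rooted at \(F_0\) and output all its nodes. At a node \(F'\ne E\), put \(W:=w(E\setminus F')>0\). Let \(X\) consist of \(\lceil nw_e/W\rceil\) copies of each \(e\notin F'\), so \(|X|\le2n\). Each flat containing \(F'\) defines a range in \(X\), consisting of the copies of its elements.

A shattered set consists of copies of distinct elements that are independent in \(M/F'\). Otherwise one of its points would lie in every range containing the others. Hence the VC-dimension is at most \(2D\). The intersections of the ranges with \(Y\subseteq X\) are the closures, within \(Y\), of the subsets of \(Y\) independent in \(M/F'\). They can be listed with \(O(|Y|^{2D+1})\) oracle calls. Compute a \(\delta/(4D)\)-net by Proposition~\ref{prop:net}, and give \(F'\) the child \(\cl(F'\cup\{e\})\) for each \(e\) with a copy in the net. The tree has degree \(D^{O(1)}\) and depth at most \(2D\), which gives the size and time bounds.

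Let \(F\) be as in the statement, and let \(F'\subseteq F\) be a node with \(w(F\setminus F')\ge\delta\). Then \(w(F\setminus F')/W\ge\delta/(\delta+D)>\delta/(2D)\), so the range of \(F\) has more than \(|X|\delta/(4D)\) points. The net meets it, and some child of \(F'\) lies in \(F\). Descending from the root in this way ends at the required node.
\end{proof}

\subsection{The algorithm}

\begin{algorithm}[H]
\caption{Double packing.}\label{alg:main}
\small
\begin{tabbing}
\quad\=\quad\=\quad\=\quad\=\quad\=\kill
scale \(w\) so that \(\sigma=1\), and compute an ideal packing \((\kappa,\mathcal B)\)\\
for \(t=1,\ 1+\frac18,\ 1+\frac28,\dots\)\\
\> \(D:=\lceil t\rceil+1\)\\
\> for every nonempty \(K\subseteq[r]\) with \(\kappa(K)\le t+\frac18\)\\
\>\> \(\ell(K):=\max\{|Z\setminus K|:K\subseteq Z\subseteq[r],\ \kappa(Z)\le t+\frac18\}\)\\
\>\> for every \(B=(b_1,\dots,b_r)\in\mathcal B\) and every \(H'\in\Grow_D(\cl\{b_j:j\notin K\})\)\\
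\>\>\> for every \(B'\in\mathcal B\) with \(|B'\setminus H'|\le2D\) and every \(F\in\Grow_D(\cl(B'\cap H'))\)\\
\>\>\>\> if \(1\le r(M/F)\le\ell(K)+1\), record all cocircuits of \(M/F\)\\
\> if the lightest recorded cocircuit has weight at most \(t\), return it
\end{tabbing}
\end{algorithm}

A \textbf{round} of Algorithm~\ref{alg:main} tests the estimate \(t\) of the cogirth. The guess \(K\) spends part of the budget \(t+\frac18\), and the remainder determines the largest rank in which exhaustive search is allowed. After scaling, every \(\kappa_j\) is at least \(1\). The two flats passed to \(\Grow_D\) therefore have coranks \(|K|\le D\) and \(|B'\setminus H'|\le2D\), as Lemma~\ref{lem:grow} requires.

\begin{lemma}\label{lem:correct}
A round with \(\lambda\le t<\lambda+\frac18\) records every minimum-weight cocircuit.
\end{lemma}

\begin{proof}
Let \(C\) be such a cocircuit and put \(\delta:=1/(8D)\). Start with \(F:=E\setminus C\). As long as some flat \(F'\subsetneq F\) has \(w(F\setminus F')<\delta\), replace \(F\) by \(F'\). After \(D\) replacements the corank would exceed \(D\) while \(w(E\setminus F)\le t+\frac18<D\), contrary to \(\sigma=1\). So the process stops earlier, at a flat \(F\) disjoint from \(C\) with
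\begin{equation}\label{eq:stable}
w(E\setminus F)\le t+\tfrac18,\qquad w(F\setminus F')\ge\delta\ \text{ for every flat }F'\subsetneq F.
\end{equation}
Let \(k\ge1\) be the corank of \(F\). As \(C\) is a cocircuit of \(M/F\), it suffices to reach \(F\) from a guess \(K\) with \(\ell(K)\ge k-1\).

By Lemma~\ref{lem:ideal}, for some \(B\in\mathcal B\) the trace \(Z:=\tr_B(E\setminus F)\) has \(\kappa(Z)\le t+\frac18\). The elements \(b_j\), \(j\in Z\), span \(M/F\). Choose \(I\subsetneq Z\) indexing \(k-1\) of them that are independent in \(M/F\), and set
\[
K:=Z\setminus I,\qquad H:=\cl(F\cup\{b_j:j\in I\}).
\]
Then \(K\) is a guess of this round and \(\ell(K)\ge k-1\). The flat \(H\) is a hyperplane containing every \(b_j\) with \(j\notin K\), and \(w(E\setminus H)\le w(E\setminus F)\le D\). By Lemma~\ref{lem:grow}, the algorithm visits a flat \(H'\subseteq H\) with \(w(H\setminus H')<\delta\). The cocircuit \(E\setminus H\) has weight at least \(\lambda\), so
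\begin{align*}
w(H'\setminus F)&\le w(E\setminus F)-w(E\setminus H)\le t+\tfrac18-\lambda<\tfrac14,\\
w(E\setminus H')&<t+\tfrac18+\delta<D.
\end{align*}

Now draw \(B'\) from the ideal packing. Since all \(\kappa_j\ge1\), we have \(\mathbb E|B'\cap S|\le w(S)\) for every \(S\). By Markov's inequality, \(B'\) meets \(H'\setminus F\) with probability less than \(1/4\), and \(|B'\setminus H'|>2D\) with probability less than \(1/2\). Some \(B'\in\mathcal B\) avoids both events. The algorithm visits this base, and \(\cl(B'\cap H')\subseteq F\). Lemma~\ref{lem:grow} then supplies a visited flat \(F'\subseteq F\) with \(w(F\setminus F')<\delta\). By \eqref{eq:stable}, \(F'=F\).
\end{proof}

\begin{theorem}\label{thm:main}
Let \(M\) be a weakly \((r_0,c)\)-dense matroid on \(n\) elements, given by an independence oracle. Put \(d:=\max\{r_0-1,c\}\), and let \(m\) be the largest number of parallel classes in a contraction minor of rank at most \(d\). A minimum-weight cocircuit of \(M\) is computable deterministically in
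\[
(2d)^{O(d)}\,(m^{r_0}+n^c)\,n^{O(1)}
\]
time, by an algorithm that is given neither \(r_0\) nor \(c\).
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main}. Every recorded set is a cocircuit of \(M\), so no round with \(t<\lambda\) returns. As \(\lambda\ge\sigma=1\), the first round with \(t\ge\lambda\) has \(t<\lambda+\frac18\). It returns an optimum by Lemma~\ref{lem:correct}.

For \(k<r_0\) we have \(\lambda_k/k\ge\lambda/k\ge\lambda/d\), and for \(k\ge r_0\) we have \(\lambda_k/k\ge\lambda/c\). Part 2 of Lemma~\ref{lem:ideal} gives
\begin{equation}\label{eq:kappa}
\kappa_j\ge\lambda/d\ \text{ for all }j,\qquad \kappa_j\ge\lambda/c\ \text{ for }j\ge r_0.
\end{equation}
In particular \(\lambda\le d\), so there are \(O(d)\) rounds, each with \(D\le d+3\). In a round, the guesses can be listed by backtracking in polynomial time each, and \(\ell(K)\) is found greedily.

Fix a guess \(K\), let \(Z\) attain \(\ell(K)\), and obtain \(Z'\) from \(Z\) by deleting one index of \(K\). Then \(\kappa(Z')\le t+\frac18-1\le\lambda\), and so \(\ell(K)\le|Z'|\le d\). The guess leads to \(D^{O(D)}n^2\) flats \(F\). If \(M/F\) has rank \(1\), its only cocircuit is \(E\setminus F\). If it has rank \(k\) with \(2\le k\le\ell(K)+1\), we list its hyperplanes by trying one element to contract and then all sets of \(k-2\) parallel classes of the resulting minor. That minor has rank at most \(d\), so it has at most \(m\) classes. The guess therefore costs \(D^{O(D)}m^{\ell(K)}n^{O(1)}\).

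It remains to bound \(\sum_Km^{\ell(K)}\). Put \(\Phi:=\max\{m^{r_0-1},n^c\}\), and note that \(\Phi\ge m^d\). Let \(\pi_j:=m\) for \(j<r_0\) and \(\pi_j:=n\) for \(j\ge r_0\). By \eqref{eq:kappa}, \(\pi_j\le\Phi^{\kappa_j/\lambda}\) for every \(j\). If \(K\) has exactly \(u\) indices that are at least \(r_0\), then
\[
n^u\,m^{\ell(K)}\le\prod_{j\in Z}\pi_j\le n\prod_{j\in Z'}\pi_j\le n\,\Phi^{\kappa(Z')/\lambda}\le n\Phi.
\]
At most \(2^{r_0-1}n^u\) guesses have a given value of \(u\). Summing over \(0\le u\le n\) gives \(\sum_Km^{\ell(K)}\le2^d(n+1)n\Phi\), and the bound follows.
\end{proof}

Our \(m\) is at most that of \cite{CXZ}, which counts parallel classes up to rank \(r_0-1+\lfloor c\rfloor\). Since \(m\le n\), the running time is \(n^{d+O(1)}\) for fixed parameters. The standard method of hiding one dependent set, as in Jensen and Korte \cite{JK}, shows that this exponent is optimal.

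\begin{proposition}\label{prop:lower}
Let \(s:=\lfloor\max\{r_0-1,c\}\rfloor\ge2\) and \(n\ge s+2\). An algorithm that computes the cogirth of every unit-weight \((r_0,c)\)-dense matroid on \(n\) elements with probability at least \(2/3\) makes at least \(\frac13\binom ns\) independence queries in the worst case.
\end{proposition}

\begin{proof}
Every matroid of rank \(s\) is \((r_0,c)\)-dense. Indeed, the condition is vacuous if \(s<r_0\), and otherwise \(s\le c\) and it follows from \(\lambda(M/F)\le w(E\setminus F)\). The uniform matroid \(U_{s,n}\) has cogirth \(n-s+1\). Declaring a single \(s\)-set \(X\) dependent gives a matroid in which \(X\) is a hyperplane and the cogirth is \(n-s\). The two oracles differ only at \(X\). On input \(U_{s,n}\), the algorithm must therefore query each \(X\) with probability at least \(1/3\).
\end{proof}

\section{Perturbed graphic matroids}

Assume \(p\ge1\), and assume that all matrices have \(n^{O(1)}\) rows. Both algorithms of this section enumerate candidates in order of cost, and both analyses count the candidates by cutting them into light pieces.

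\begin{lemma}\label{lem:split}
Let \(a>0\). A sequence of nonnegative numbers with sum at most \(\tau a\) can be cut into at most \(\lfloor2\tau\rfloor+1\) runs, possibly empty and each of sum less than \(a/2\), with a single term between consecutive runs.
\end{lemma}

\begin{proof}
Take the longest prefix of sum less than \(a/2\), set aside the next term if there is one, and repeat. A run together with the term after it has sum at least \(a/2\), so at most \(\lfloor2\tau\rfloor\) terms are set aside.
\end{proof}

\subsection{Cogirth}

Let \(A\) and \(P\) be matrices over \(\FF_q\) with columns indexed by \(E\). Suppose that \(\operatorname{rank}P\le p\) and that the column matroid \(M(A)\) is \((r_0,c)\)-dense under \(w\). Put \(M:=M(A+P)\). The symbols \(r\), \(\lambda_k\), and \((\kappa,\mathcal B)\) refer to \(M\).

Let \(\mathcal A\) and \(\mathcal C\) be the row spaces of \(A\) and \(A+P\). Each has codimension at most \(p\) in \(\mathcal A+\mathcal C\). A weight function applied to a vector means the weight of its support. The cocircuits of \(M\) are the minimal supports of nonzero vectors of \(\mathcal C\), and the vectors of \(\mathcal C\) supported in \(S\) form a space of dimension \(r-r(E\setminus S)\). The same statements hold for \(M(A)\) and \(\mathcal A\).

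For the analysis, choose a basis \(y_1,\dots,y_s\) of \(\mathcal A\) in which each \(y_i\) is a lightest vector outside the span of its predecessors. Put \(g_i:=w(y_i)\), and regard \(g\) as a weight function on \([s]\).

\begin{lemma}\label{lem:minima}
Put \(h:=2(p+r_0)\). If \(h<j\le r\) and \(i:=\lceil(j-h)/2\rceil\), then \(i\le s\) and \(g_i\le2c\kappa_j\).
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ideal} gives \(k\ge j\) and a \(k\)-cocycle \(S\) of \(M\) with \(w(S)\le k\kappa_j\). The set \(S\) supports a subspace of \(\mathcal C\) of dimension at least \(k\), whose intersection with \(\mathcal A\) has dimension at least \(k-p\). Since \(i-1\le k/2-p-r_0\), we have \(i\le k-p\le s\).

Choose a set \(Y\) of \(i-1\) coordinates on which \(y_1,\dots,y_{i-1}\) are linearly independent. The vectors of \(\mathcal A\) supported in \(S\setminus Y\) form a space of dimension
\[
k'\ge k-p-(i-1)\ge k/2+r_0.
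\]
So the closure of \((E\setminus S)\cup Y\) in \(M(A)\) has corank \(k'\ge r_0\). Density at this flat gives a nonzero \(y\in\mathcal A\), supported in \(S\setminus Y\), with \(w(y)\le c\,w(S)/k'\le2c\kappa_j\). As \(y\) vanishes on \(Y\), it lies outside the span of \(y_1,\dots,y_{i-1}\). Hence \(g_i\le w(y)\).
\end{proof}

\begin{lemma}\label{lem:count}
For \(\theta\ge1\), at most \(q^{2(p+r_0)}(q^{p+1}n)^{8c\theta+2}\) vectors \(x\in\FF_q^r\) satisfy \(\kappa(x)\le\theta\lambda\).
\end{lemma}

\begin{proof}
Call \(z\in\FF_q^s\) light if \(g(z)<\lambda/2\). For distinct light \(z\) and \(z'\), the vector \(\sum_i(z_i-z'_i)y_i\) is nonzero and has weight less than \(\lambda\), so it is not in \(\mathcal C\). Thus \(z\mapsto\sum_iz_iy_i\) maps the light vectors injectively into \((\mathcal A+\mathcal C)/\mathcal C\), and there are at most \(q^p\) of them.

By Lemma~\ref{lem:split}, a vector \(z\) with \(g(z)\le2c\theta\lambda\) is a sum of \(\lfloor4c\theta\rfloor+1\) light vectors and \(\lfloor4c\theta\rfloor\) vectors with at most one nonzero entry, where zero summands are allowed. There are therefore at most \((q^{p+1}n)^{4c\theta+1}\) such vectors \(z\).

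Given \(x\), define \(z,z'\in\FF_q^s\) by \(z_i:=x_{h+2i-1}\) and \(z'_i:=x_{h+2i}\), reading entries beyond \(r\) as zero. By Lemma~\ref{lem:minima}, both have \(g\)-weight at most \(2c\theta\lambda\), and they determine all but the first \(h\) entries of \(x\). Multiplying the numbers of choices proves the bound.
\end{proof}

The first paragraph of this proof is the Hamming bound. Related pigeonhole arguments produce a single light cocircuit in \cite[Lemma 3.6]{GK} and \cite[Lemma 7]{CXZ}. Here it bounds the whole search space. The search itself is information-set enumeration in the style of Brouwer and Zimmermann (see \cite{Grassl}), run on the ideal packing.

\begin{theorem}\label{thm:cogirth}
Let \(A\) and \(P\) be matrices over \(\FF_q\) such that \(M(A)\) is \((r_0,c)\)-dense under \(w\) and \(\operatorname{rank}P\le p\). From \(A+P\) and \(w\) alone, a minimum-weight cocircuit of \(M(A+P)\) is computable deterministically in \(q^{O(r_0+cp)}n^{O(c)}\) time. In particular, the cogirth of a weighted rank-\(p\) PGM is computable in \(2^{O(p)}n^{O(1)}\) time.
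\end{theorem}

\begin{proof}
Compute an ideal packing of \(M\). List the nonzero \(x\in\FF_q^r\) in nondecreasing order of \(\kappa(x)\). To do so, run a best-first search of the tree in which the parent of a vector is obtained by erasing its last nonzero entry. For each \(x\) and each \(B\in\mathcal B\), compute the unique \(y\in\mathcal C\) with \(y_{b_j}=x_j\) for all \(j\). Let \(\mu\) be the least weight found so far, and stop when the next \(x\) has \(\kappa(x)>\mu\) or no \(x\) remains.

By Lemma~\ref{lem:ideal}, every nonzero \(y\in\mathcal C\) arises from some \(x\) with \(\kappa(x)\le w(y)\). Since \(\mu\ge\lambda\), the search processes every \(x\) with \(\kappa(x)\le\lambda\). At that point \(\mu=\lambda\) and it stops. We return a cocircuit inside the support of the lightest vector. Lemma~\ref{lem:count} with \(\theta=1\) bounds the time. For the last claim, graphic matroids are \((1,2)\)-dense, as one sees from the lightest nonempty vertex cut in each contraction.
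\end{proof}

\subsection{Girth}

Now let \(M:=M(A(G)+P)\) over \(\FF_2\), with loops retained, and identify edge sets with their incidence vectors. A \textbf{cycle} of \(M\) is a set \(X\) with \(A(G)X=PX\). The \textbf{girth} \(\gamma\) is the least weight of a nonempty cycle, or equivalently of a circuit. Write \(\partial X:=A(G)X\) for the set of vertices of odd degree in \(X\). A \textbf{\(T\)-join} is a set \(X\) with \(\partial X=T\).

Let \(\mathcal J\) be the family of all \(T\)-joins, as \(T\) ranges over the column space of \(P\). Every cycle of \(M\) belongs to \(\mathcal J\). We show that \(\mathcal J\) has few members of weight near the girth. The idea of cutting a cycle into short paths that are determined by their ends comes from bounds on near-shortest cycles in graphs \cite{Sub,FGT}.

\begin{lemma}\label{lem:joins}
If \(0<\gamma<\infty\) and \(\theta\ge1\), then at most \(2^p\bigl(2^p(2n+1)^5\bigr)^{4\theta+1}\) members of \(\mathcal J\) have weight at most \(\theta\gamma\).
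\end{lemma}

\begin{proof}
Call \(X\) a piece if \(w(X)<\gamma/2\) and \(|\partial X|\le4\). If two pieces have the same pair \((\partial X,PX)\), their symmetric difference is a cycle of \(M\) of weight less than \(\gamma\), so they are equal. At most \(2n\) vertices meet an edge. Hence there are at most \(2^p(2n+1)^4\) pieces.

Suppose \(\partial X=\varnothing\) and \(w(X)\le2\theta\gamma\). Decompose \(X\) into closed trails of \(G\), and list its edges by traversing the trails one after another. Every prefix of the list has at most two vertices of odd degree, so every run has at most four. By Lemma~\ref{lem:split}, \(X\) is a union of at most \(4\theta+1\) pieces and at most \(4\theta\) single edges. There are thus at most \((2^p(2n+1)^5)^{4\theta+1}\) such sets \(X\).

Finally, there are at most \(2^p\) choices of \(T\). For each, fix a \(T\)-join \(J_0\) of weight at most \(\theta\gamma\), if one exists. The map \(J\mapsto J\mathbin\triangle J_0\) sends the \(T\)-joins of weight at most \(\theta\gamma\) injectively to the sets just counted.
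\end{proof}

\begin{theorem}\label{thm:girth}
Given \(G\), \(P\), and nonnegative weights, a minimum-weight circuit of the rank-\(p\) PGM \(M(A(G)+P)\), if it has a circuit, is computable deterministically in \(2^{6p}n^{O(1)}\) time.
\end{theorem}

\begin{proof}
Gaussian elimination detects whether \(E\) is independent, and finds a circuit among the elements of weight zero if there is one. So assume \(0<\gamma<\infty\).

A minimum-weight \(T\)-join can be found, or shown not to exist, in polynomial time \cite{EJ}. The same holds when the join must contain \(I\) and avoid \(O\): delete \(I\cup O\), find a minimum-weight \((T\mathbin\triangle\partial I)\)-join, and add \(I\). Lawler's procedure \cite{Lawler} lists the solutions of a \(0/1\) problem in nondecreasing order of weight, using at most \(n\) such restricted optimizations per solution. Apply it to each \(T\) in the column space of \(P\), and merge the lists with a priority queue.

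Stop at the first nonempty \(X\) with \(\partial X=PX\). As \(\mathcal J\) contains every cycle of \(M\), we have \(w(X)=\gamma\), and any circuit inside \(X\) is optimal. All sets listed earlier have weight at most \(\gamma\). By Lemma~\ref{lem:joins} there are at most \(2^{6p}n^{O(1)}\) of them.
\end{proof}

\section{Extensions}

\subsection{Minimum-weight \texorpdfstring{\(k\)}{k}-cocycles}

For \(1\le k\le r\), the linear relaxation studied in \cite{CXZ2} has value
\[
\lambda_k^*:=\min\Bigl\{\sum_ew_ex_e:\ x\in[0,1]^E,\ \sum_{e\in B}x_e\ge k\text{ for every base }B\Bigr\}.
\]
We pass to a truncation, following \cite{CXZ}.

\begin{corollary}\label{cor:k}
If \(\rho\ge1\) and \(\lambda_k\le\rho\lambda_k^*\), then a minimum-weight \(k\)-cocycle is computable deterministically from an independence oracle in \((2\rho k)^{O(\rho k)}n^{\rho k+O(1)}\) time.
\end{corollary}

\begin{proof}
Let \(N\) be the truncation of \(M\) to rank \(r-k+1\). For \(i\ge1\), the flats of corank \(i\) in \(N\) are the flats of corank \(i+k-1\) in \(M\). A minimum-weight cocircuit of \(N\) is therefore a minimum-weight \(k\)-cocycle of \(M\). If \(F\) is such a flat, every base of \(M\) has at least \(i+k-1\) elements outside \(F\). The vector equal to \(k/(i+k-1)\) outside \(F\) and to zero on \(F\) is then feasible, so \(\lambda_k^*\le k\,w(E\setminus F)/i\). Minimizing over \(F\) gives \(\lambda(N)\le\rho k\,\sigma(N)\). Apply Theorem~\ref{thm:main} to \(N\) with \((r_0,c)=(1,\rho k)\).
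\end{proof}

Weighted quasi-graphic matroids have \(\rho\le2\) \cite[Theorems 1 and 5]{CXZ2}, so for fixed \(k\) their running time falls from \(n^{3k+O(1)}\) to \(n^{2k+O(1)}\). If \(M\) is instead \((r_0,c)\)-dense, then \(N\) is \((r_0,kc)\)-dense \cite[Lemma 12]{CXZ}. Theorem~\ref{thm:main} then gives \(n^{\max\{r_0,kc\}+O(1)}\) time for fixed parameters.

\subsection{Near-minimum enumeration}

\begin{corollary}
Let \(M\) be a rank-\(p\) PGM with positive weights, given by \(G\) and \(P\), and let \(\theta\ge1\). All cocircuits of weight at most \(\theta\lambda\) and all circuits of weight at most \(\theta\gamma\) can be listed deterministically in \(2^{O(\theta p)}n^{O(\theta)}\) time.
\end{corollary}

\begin{proof}
Continue the search of Theorem~\ref{thm:cogirth} through all \(x\) with \(\kappa(x)\le\theta\lambda\), and that of Theorem~\ref{thm:girth} through all joins of weight at most \(\theta\gamma\). Keep the cocircuits and circuits within the weight bounds, which are recognized by rank computations. Lemmas~\ref{lem:count} and~\ref{lem:joins} bound the time.
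\end{proof}

For cocircuits and \(\theta=2\), this improves the \(2^{O(p^2)}n^{O(1)}\) enumeration that Cong and Tian use for cogirth interdiction \cite[Lemma 5.3]{CT}.

\end{document}
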